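\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[A square root bound for support varieties]{Cohomological support varieties, GCD graphs and a square root bound for monomial ideals}
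\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the cohomological support variety of a monomial ideal with $n\geq 2$ generators and connected GCD graph has dimension at least $2\sqrt{n-1}$, and that every integer between this bound and $n$ occurs as a dimension. We also realize the coordinate subspace arrangement of any simplicial complex, up to a linear factor, as the support of such an ideal. This settles a question of Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson: the largest codimension is $n-\lceil 2\sqrt{n-1}\,\rceil$ rather than at most $n/2$, and the number of components can be exponential in $n$. As an application, monomial ideals have only finitely many support varieties in each dimension, up to coordinate embeddings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\KK$ be an algebraically closed field and let $Q$ be a polynomial ring over $\KK$, localized at the ideal generated by the variables. Let $I\subseteq Q$ be minimally generated by monomials $f_1,\ldots,f_n$ of degree at least $2$, and set $R=Q/I$. For $a\in\Aff^n=\KK^n$ write $f_a=a_1f_1+\cdots+a_nf_n$. The \defn{cohomological support variety} of $R$, or of $I$, is the closed cone
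$$V_R=\{0\}\cup\big\{\,a\in\Aff^n\setminus\{0\}~\big|~\pd_{Q/(f_a)}R=\infty\,\big\}.$$
The \defn{GCD graph} $G$ of $I$ has vertex set $[n]=\{1,\ldots,n\}$, and two distinct vertices $i,j$ are adjacent if $\gcd(f_i,f_j)\neq 1$. The variety $V_R$ is a product with one factor for each connected component of $G$, so the case of interest is that of a connected graph. The following question was raised in \cite[Question 6.3]{FFKMSW}.

\begin{Question}
\label{q:main}
Suppose that $G$ is connected. Let $c$ be the codimension of $V_R$ and $d$ the number of its irreducible components. Is it true that
$$c\leq \frac n2\qquad\text{and}\qquad d\leq\frac{n-3}{2}\ ?$$
\end{Question}

Support varieties were brought into local algebra by Avramov \cite{Av} and Avramov and Buchweitz \cite{AB}, and were extended to arbitrary local rings by Jorgensen \cite{Jo} and Pollitz \cite{Po1,Po2}. By \cite{Po1} we have $V_R=\{0\}$ exactly when $R$ is a complete intersection, and this leads to the problem of which varieties occur as $V_R$. For monomial ideals with $n\leq 5$, Briggs, Grifo and Pollitz \cite{BGP2} showed that $V_R$ is a coordinate subspace or a union of two coordinate hyperplanes. Gintz \cite{Gi} found monomial ideals whose support is not a union of linear subspaces, and the study was continued in \cite{FFKMSW}.

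Lower bounds for $\dim V_R$ involving the complete intersection defect $n-\height I$ appear in \cite{BGP1,BGP2}. The defect need not grow with $n$, however. For $n\geq 3$ the ideal $(x_1y_1,\ldots,x_{n-1}y_{n-1},\,x_1\cdots x_{n-1})$ has a connected GCD graph and defect $1$. Our main result determines all possible dimensions in terms of $n$ alone.

\begin{Theorem}
\label{thm:main}
Let $n\geq 2$ and $D$ be integers. There is a monomial ideal with $n$ minimal generators, connected GCD graph and $\dim V_R=D$ if and only if
$$2\sqrt{n-1}\ \leq\ D\ \leq\ n.$$
\end{Theorem}

For $S\subseteq[n]$ let $\Aff^S$ be the \defn{coordinate subspace} of all $a\in \Aff^n$ with $a_i=0$ for $i\notin S$. The ideals used for the existence part of Theorem~\ref{thm:main} belong to a family that also gives the following.

\begin{Theorem}
\label{thm:complex}
Let $\Delta$ be a simplicial complex with vertex set $[s]$, where $s\geq 1$. There is a squarefree monomial ideal with $2s+1$ minimal generators and connected GCD graph such that
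$$V_R=\Aff^{s+1}\times\bigcup_{F\in\Delta}\Aff^F\ \subseteq\ \Aff^{s+1}\times\Aff^s.$$
\end{Theorem}

Together the two theorems answer both parts of Question~\ref{q:main} in the negative.

\begin{Corollary}
\label{cor:answer}
Consider monomial ideals with $n\geq 2$ minimal generators and connected GCD graph.
\begin{itemize}
\item[(i)] The largest codimension of $V_R$ is $n-\lceil 2\sqrt{n-1}\,\rceil$. The inequality $c\leq n/2$ holds for all of these ideals if and only if $n\leq 16$ or $n=18$.
\item[(ii)] If $n=2s+1\geq 5$, then $V_R$ can have $\binom{s}{\lfloor s/2\rfloor}$ irreducible components. In particular, $d$ is not bounded by a polynomial in $n$.
\end{itemize}
\end{Corollary}

We do not claim that the number in (ii) is the largest possible.

The paper is organized as follows. In \S\ref{sec:taylor} we recall how $V_R$ is computed from the Taylor complex, and in \S\ref{sec:subspaces} we use generators and their first syzygies to find coordinate subspaces inside $V_R$. These subspaces alone are too small for our purpose. In \S\ref{sec:components} we show that a component containing $\Aff^S$ gains a further dimension for each edge of a matching that avoids $S$. In \S\ref{sec:stars} we apply this to a partition of $G$ into stars and obtain the lower bound. The examples are constructed in \S\ref{sec:construction}, where the proofs of the statements above are completed. Finally, \S\ref{sec:applications} treats arbitrary GCD graphs and contains the finiteness result.

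\section{Support varieties and the Taylor complex}
\label{sec:taylor}

The material in this section is known (see \cite{Po2,BGP2}). We include the short proofs in order to fix conventions.

For $J\subseteq[n]$ let $f_J=\lcm(f_j\mid j\in J)$, with $f_\emptyset=1$, and let $\sgn(i,J)=(-1)^{|\{j\in J\,\mid\, j<i\}|}$. The \defn{Taylor complex} $T$ is the free $Q$-module with basis $e_J$, $J\subseteq[n]$, where $e_J$ has degree $|J|$, and with differential
$$\partial e_J=\sum_{j\in J}\sgn(j,J)\,\frac{f_J}{f_{J\setminus\{j\}}}\,e_{J\setminus\{j\}}.$$
It is a free resolution of $R$ \cite{Ta}. We write $e_i$ for $e_{\{i\}}$. By \cite{Ge} the complex $T$ is a graded commutative DG algebra in which $e_ie_J=0$ for $i\in J$ and
$$e_ie_J=\sgn(i,J)\,\gcd(f_i,f_J)\,e_{J\cup\{i\}}\qquad\text{for } i\notin J.$$

From now on we work in $C=T\otimes_Q\KK$. There the formulas become
\begin{align}
\label{eq:boundary}
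\partial e_J&=\sum_{j\in J,\ f_{J\setminus\{j\}}=f_J}\sgn(j,J)\,e_{J\setminus\{j\}},\\
\label{eq:product}
e_ie_J&=\begin{cases}\sgn(i,J)\,e_{J\cup\{i\}}&\text{if }\gcd(f_i,f_J)=1,\\ 0&\text{otherwise.}\end{cases}
\end{align}
We also write $e_i$ for left multiplication by $e_i$ on $C$. The operators $\partial,e_1,\ldots,e_n$ on $C$ anticommute and have square zero. Hence for each $a\in\Aff^n$ the operator
$$\partial_a=\partial+a_1e_1+\cdots+a_ne_n$$
has square zero. Its homology is $H(C,\partial_a)=\ker\partial_a/\operatorname{im}\partial_a$.

\begin{Lemma}
\label{lem:points}
A point $a\in\Aff^n$ lies in $V_R$ if and only if $H(C,\partial_a)\neq 0$.
\end{Lemma}

\begin{proof}
For $a=0$ the homology is $\Tor^Q(R,\KK)\neq 0$. Let $a\neq0$. Multiplication by $\sum a_ie_i$ is a homotopy for $f_a$ on $T$, and its square is zero. The construction of Shamash and Eisenbud \cite[\S7]{Ei} therefore gives a free resolution of $R$ over $Q/(f_a)$ whose term in degree $t$ is $\bigoplus_{i\geq 0}T_{t-2i}\otimes_Q Q/(f_a)$ and whose differential is induced by $\partial+\sum a_ie_i$. For $t>n$ it follows that
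$$\Tor_t^{Q/(f_a)}(R,\KK)\oplus\Tor_{t+1}^{Q/(f_a)}(R,\KK)\cong H(C,\partial_a).\qedhere$$
\end{proof}

Let $P=\KK[\chi_1,\ldots,\chi_n]$ be the coordinate ring of $\Aff^n$. For a $P$-module $M$ we denote by $H(M)$ the homology of $C\otimes_\KK M$ with respect to
$$\partial_\chi=\partial\otimes 1+\sum_{i=1}^n e_i\otimes\chi_i.$$
The functor $H$ commutes with localization. If $t$ is a nonzerodivisor on $M$, there is an exact sequence
\begin{equation}
\label{eq:les}
H(M)\xrightarrow{\ t\ }H(M)\longrightarrow H(M/tM)\xrightarrow{\ \delta\ }H(M)\xrightarrow{\ t\ }H(M).
\end{equation}

\begin{Lemma}
\label{lem:support}
The set $V_R$ consists of the closed points in the support of the finitely generated $P$-module $H(P)$. In particular, $V_R$ is Zariski closed.
\end{Lemma}

\begin{proof}
Let $A$ be the local ring of $P$ at $a$, let $M$ be a finitely generated $A$-module, and let $t$ be an element of the maximal ideal that is a nonzerodivisor on $M$. By \eqref{eq:les} and Nakayama's lemma, $H(M)=0$ if and only if $H(M/tM)=0$. Applying this to $\chi_1-a_1,\ldots,\chi_n-a_n$ in turn shows that $H(A)=0$ if and only if $H(C,\partial_a)=0$. Now use Lemma~\ref{lem:points}.
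\end{proof}

\section{Coordinate subspaces in the support}
\label{sec:subspaces}

We write $i\sim j$ if $i$ and $j$ are adjacent in $G$. We denote by $N(j)$ the set of neighbors of $j$ and set $N[j]=N(j)\cup\{j\}$. Two distinct vertices $j,k$ form a \defn{Scarf pair} if no generator other than $f_j$ and $f_k$ divides $\lcm(f_j,f_k)$. These pairs are the edges of the Scarf complex of \cite{BPS}. A pair that is not Scarf imposes the following condition on $G$.

\begin{Lemma}
\label{lem:nonscarf}
Let $j,k,\ell$ be distinct and suppose that $f_\ell$ divides $\lcm(f_j,f_k)$. Then $\ell\sim j$, $\ell\sim k$ and $N[\ell]\subseteq N[j]\cup N[k]$.
\end{Lemma}

\begin{proof}
If $f_\ell$ were coprime to one of $f_j,f_k$, it would divide the other, which contradicts the minimality of the generators. The inclusion holds because every variable dividing $f_\ell$ divides $f_j$ or $f_k$.
\end{proof}

We call $S\subseteq[n]$ \defn{admissible} if $\Aff^S\subseteq V_R$. The next lemma supplies three kinds of admissible sets. The method of detecting homology on a few basis elements of $C$ goes back to \cite{BGP2}.

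\begin{Lemma}
\label{lem:admissible}
The following sets are admissible:
\begin{itemize}
\item[(i)] $N[j]$, if $j$ is not an isolated vertex of $G$;
\item[(ii)] $N[j]\cup N[k]$, if $j\sim k$ and $\{j,k\}$ is a Scarf pair;
\item[(iii)] $N[j]\cup N(k)$, if $j$ has a neighbor $v$ such that $j,v\notin N[k]$ and both $\{j,k\}$ and $\{v,k\}$ are Scarf pairs.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $S$ be the set in question. Since $V_R$ is closed, it is enough to treat points $a\in\Aff^S$ with $a_i\neq 0$ for all $i\in S$. In each case we give an element $z\in C$ and a linear form $\varphi$ on $C$ with
$$\partial_az=0,\qquad\varphi\circ\partial_a=0,\qquad\varphi(z)\neq 0.$$
Lemma~\ref{lem:points} then shows that $a\in V_R$. The form $\varphi$ is zero on all basis elements that are not mentioned.

We use two consequences of \eqref{eq:boundary} and the minimality of the generators. First, $\partial e_J=0$ for $|J|\leq 2$. Second, if $J$ is a singleton or a Scarf pair, then $e_J$ does not occur in $\partial e_L$ for any $L$. In all three cases this gives $\partial z=0$ and $\varphi\circ\partial=0$, so only the operator $\theta=\sum_{i\in S}a_ie_i$ has to be considered.

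\smallskip
\noindent (i) Choose $v\sim j$. Take $z=e_j$, and let $\varphi(e_j)=a_v$ and $\varphi(e_v)=-a_j$. By \eqref{eq:product} we have $\theta z=0$. The only basis element whose image under $\theta$ has degree $1$ is $e_\emptyset$, and $\varphi(\theta e_\emptyset)=a_ja_v-a_va_j=0$.

\smallskip
\noindent (ii) Take $z=e_{\{j,k\}}$ and $\varphi(z)=1$. Again $\theta z=0$. Since $e_je_k=e_ke_j=0$, the element $z$ does not occur in $\theta e_L$ for any $L$.

\smallskip
\noindent (iii) Here $e_je_k=\pm e_{\{j,k\}}$ and $e_ve_k=\pm e_{\{v,k\}}$. Take $z=e_je_k$, and let $\varphi(e_je_k)=a_v$ and $\varphi(e_ve_k)=-a_j$. Then $\theta z=0$. As $k\notin S$, these two basis elements occur in $\theta e_L$ only for $L=\{k\}$, and $\varphi(\theta e_k)=a_ja_v-a_va_j=0$.
\end{proof}

\section{From subspaces to components}
\label{sec:components}

For a graph $\Gamma$ let $\alpha(\Gamma)$ be the largest size of an independent set and $\mu(\Gamma)$ the largest number of pairwise disjoint edges. We write $G[X]$ for the subgraph induced on $X$, and $G-S$ for $G[[n]\setminus S]$.

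For $S=\emptyset$ the next proposition is a bound by Loewy length of the kind used in \cite{BGP1}, and its proof is a version of the class inequality of Avramov, Buchweitz and Iyengar \cite{ABI}. The improvement for general $S$ comes from treating the coordinates in $S$ as scalars.

\begin{Proposition}
\label{prop:slice}
Let $S$ be admissible and let $Z$ be an irreducible component of $V_R$ that contains $\Aff^S$. Then the codimension of $Z$ in $\Aff^n$ is at most $\alpha(G-S)$.
\end{Proposition}

\begin{proof}
Let $\mathcal F^p\subseteq C$ be the span of all products $e_{i_1}\cdots e_{i_p}e_J$ with $i_1,\ldots,i_p\notin S$ and $J\subseteq[n]$. Thus $\mathcal F^0=C$. By \eqref{eq:product} such a product vanishes unless $f_{i_1},\ldots,f_{i_p}$ are pairwise coprime. Hence $\mathcal F^p=0$ for $p>\alpha(G-S)$. It therefore suffices to show that $\mathcal F^h\neq 0$, where $h$ is the codimension of $Z$.

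Write $\partial_\chi=\partial'+\partial''$ with
$$\partial'=\partial\otimes1+\sum_{i\in S}e_i\otimes\chi_i,\qquad \partial''=\sum_{i\notin S}e_i\otimes\chi_i.$$
Then $\partial''$ maps $\mathcal F^p\otimes M$ into $\mathcal F^{p+1}\otimes M$ for every $P$-module $M$.

Let $\mathfrak p\subseteq P$ be the prime ideal of $Z$ and let $A=P_{\mathfrak p}$. This is a regular local ring of dimension $h$. By Lemma~\ref{lem:support} the prime $\mathfrak p$ is minimal in the support of $H(P)$, so $H(A)$ is nonzero and has finite length. No nonzero polynomial in the variables $\chi_i$, $i\in S$, vanishes on $\Aff^S$, so none lies in $\mathfrak p$. Consequently $A$ contains the field $\LL=\KK(\chi_i\mid i\in S)$.

Choose a regular system of parameters $y_1,\ldots,y_h$ of $A$ and set $A_0=A$. Suppose that $1\leq k\leq h$ and that a quotient $A_{k-1}$ has been defined for which $H(A_{k-1})$ has finite length. Let $t_k$ be a positive power of $y_k$ that annihilates $H(A_{k-1})$, and set $A_k=A_{k-1}/t_kA_{k-1}$. The sequence $t_1,\ldots,t_k$ is regular. By \eqref{eq:les} the module $H(A_k)$ has finite length and the connecting map
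$$\delta_k\colon H(A_k)\longrightarrow H(A_{k-1})$$
is surjective.

We claim that if a class in $H(A_k)$ is represented by a cycle $z\in\mathcal F^p\otimes A_k$, then its image under $\delta_k$ is represented in $\mathcal F^{p+1}\otimes A_{k-1}$. Choose an $\LL$-linear section of the projection $A_{k-1}\to A_k$, and let $\lambda\colon C\otimes A_k\to C\otimes A_{k-1}$ be the induced map. It preserves the filtration. Since it is $\LL$-linear, it commutes with $\partial'$. Using $\partial'z=-\partial''z$ we obtain
$$\partial_\chi\lambda z=\lambda\partial'z+\partial''\lambda z=-\lambda\partial''z+\partial''\lambda z\ \in\ \mathcal F^{p+1}\otimes A_{k-1}.$$
By definition, $\delta_k[z]=[z']$, where $t_kz'=\partial_\chi\lambda z$. As $t_k$ is a nonzerodivisor on $(C/\mathcal F^{p+1})\otimes A_{k-1}$, we have $z'\in\mathcal F^{p+1}\otimes A_{k-1}$. This proves the claim.

The map $\delta_1\circ\cdots\circ\delta_h$ is surjective, so every class in $H(A)$ is represented in $\mathcal F^h\otimes A$. Since $H(A)\neq0$, we conclude that $\mathcal F^h\neq0$.
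\end{proof}

For $S\subseteq[n]$ we set
$$\nu(S)=|S|+\mu(G-S).$$

\begin{Corollary}
\label{cor:matching}
If $S$ is admissible, then $\dim V_R\geq\nu(S)$.
\end{Corollary}

\begin{proof}
The subspace $\Aff^S$ is irreducible and hence lies in a component of $V_R$. An independent set misses at least one vertex of each edge of a matching, so $\alpha(G-S)\leq n-|S|-\mu(G-S)$. Now apply Proposition~\ref{prop:slice}.
\end{proof}

\section{Star partitions and the lower bound}
\label{sec:stars}

A \defn{center} of a set $\Sigma\subseteq[n]$ is a vertex of $\Sigma$ that is adjacent to all other vertices of $\Sigma$. A \defn{star partition} of $G$ is a partition of $[n]$ into blocks, each of which has at least two elements and has a center. If $G$ has no isolated vertices, then it has a star partition: take the connected components of an inclusion-minimal set of edges covering all vertices. In a star partition every vertex has a neighbor in its own block.

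For $X,S\subseteq[n]$ let $\nu_X(S)=|S\cap X|+\mu(G[X\setminus S])$. We will use two simple facts. For every partition $[n]=X_1\cup\cdots\cup X_q$ we have
\begin{equation}
\label{eq:additive}
\nu(S)\geq\nu_{X_1}(S)+\cdots+\nu_{X_q}(S).
\end{equation}
Moreover, a block $\Theta$ of a star partition either meets $S$ or contains an edge of $G-S$, so
\begin{equation}
\label{eq:block}
\nu_\Theta(S)\geq1.
\end{equation}

\begin{Theorem}
\label{thm:lower}
If $n\geq2$ and $G$ is connected, then $\dim V_R\geq2\sqrt{n-1}$.
\end{Theorem}

\begin{proof}
Let $D=\dim V_R$ and suppose that $n>D^2/4+1$. Choose a star partition whose number $m$ of blocks is as large as possible, and let $w$ be the largest size of a block.

If $j$ is a center of a block of size $w$, then $N[j]$ contains this block and is admissible by Lemma~\ref{lem:admissible}(i). Corollary~\ref{cor:matching} together with \eqref{eq:additive} and \eqref{eq:block} gives $D\geq w+m-1$. If $D\geq w+m$, then $n\leq wm\leq D^2/4$, which is excluded. Hence $D=w+m-1$, and
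\begin{equation}
\label{eq:tight}
\nu(S)\leq w+m-1\qquad\text{for every admissible set }S.
\end{equation}
If only one block had size $w$, we would get $n\leq(w-1)m+1\leq D^2/4+1$. So there are at least two blocks of size $w$.

Applying \eqref{eq:tight} to $N[j]$ shows that $\nu_\Theta(N[j])=1$ for each block $\Theta$ not containing $j$. We record what this means.
\begin{itemize}
\item[$(*)$] Let $j$ be a center of a block of size $w$ and let $\Theta$ be another block. Then $N[j]$ contains at most one vertex of $\Theta$. If $|\Theta|\geq3$ and $u$ is a center of $\Theta$, then $N[j]\cap\Theta\subseteq\{u\}$.
\end{itemize}
The last assertion holds because deleting one vertex other than $u$ from $\Theta$ leaves an edge at $u$.

Now choose two distinct blocks $\Sigma,\Sigma'$ of size $w$ with centers $j,k$. If $w=2$, then all blocks have size $2$ and every vertex is a center. In that case we use the connectedness of $G$ to make the choice so that $j\sim k$. For every $w$ it then follows from $(*)$ that
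\begin{equation}
\label{eq:separate}
N[k]\cap\Sigma\subseteq\{j\},\qquad N[j]\cap\Sigma'\subseteq\{k\}.
\end{equation}

\smallskip
\noindent\emph{Step 1: $\{j,k\}$ is a Scarf pair.}
Suppose that $f_\ell$ divides $\lcm(f_j,f_k)$ for some $\ell\neq j,k$. By Lemma~\ref{lem:nonscarf} the vertex $\ell$ is adjacent to both $j$ and $k$, so by \eqref{eq:separate} it lies in a third block $\Theta$. Let $u\in\Theta$ be a neighbor of $\ell$. The same lemma gives $u\in N[j]\cup N[k]$. Thus one of $N[j]$ and $N[k]$ contains both $\ell$ and $u$, contradicting $(*)$.

\smallskip
\noindent\emph{Step 2: $j$ and $k$ are not adjacent.}
Otherwise $S=N[j]\cup N[k]$ is admissible by Step 1 and Lemma~\ref{lem:admissible}(ii). It contains $\Sigma\cup\Sigma'$, so $\nu(S)\geq2w+(m-2)\geq w+m$, contradicting \eqref{eq:tight}.

\smallskip
It follows that $w\geq3$ and $N[k]\cap\Sigma=\emptyset$. Choose distinct vertices $v,v'\in\Sigma\setminus\{j\}$.

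\smallskip
\noindent\emph{Step 3: $\{v,k\}$ is a Scarf pair.}
Suppose that $f_\ell$ divides $\lcm(f_v,f_k)$ for some $\ell\neq v,k$. Then $\ell\sim v$ and $\ell\sim k$, so $\ell\notin\Sigma$. If $\ell\in\Sigma'$, then replacing $\Sigma,\Sigma'$ by
$$\Sigma\setminus\{v\},\qquad\Sigma'\setminus\{\ell\},\qquad\{v,\ell\}$$
gives a star partition with $m+1$ blocks, which is impossible. Hence $\ell$ lies in a third block $\Theta$. Let $u\in\Theta$ be a neighbor of $\ell$. By $(*)$ we have $u\notin N[k]$, so Lemma~\ref{lem:nonscarf} gives $u\sim v$. Now $N[k]$ contains $\ell$ and avoids the disjoint edges $\{u,v\}$ and $\{j,v'\}$. Therefore $\nu_{\Sigma\cup\Theta}(N[k])\geq3$, and
$$\nu(N[k])\geq w+3+(m-3)=w+m,$$
contradicting \eqref{eq:tight}.

\smallskip
By Steps 1--3 and Lemma~\ref{lem:admissible}(iii), the set $S=N[j]\cup N(k)$ is admissible. It contains $\Sigma$ and $\Sigma'\setminus\{k\}$. Since $w\geq3$, we obtain
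$$\nu(S)\geq w+(w-1)+(m-2)\geq w+m.$$
This contradicts \eqref{eq:tight} and completes the proof.
\end{proof}

\section{Ideals with prescribed support and the proof of the main theorem}
\label{sec:construction}

Let $\Delta$ be a simplicial complex with vertex set $[s]$, so that $\{i\}\in\Delta$ for all $i\in[s]$. Let $t_1,\ldots,t_s$ be positive integers and set
$$W=\{(i,p)\mid i\in[s],\ 1\leq p\leq t_i\}.$$
We use a variable $x$, a variable $u_F$ for each facet $F$ of $\Delta$, and variables $y_{ip},z_{ip}$ for $(i,p)\in W$. Let $I(\Delta,t)$ be the ideal generated by
$$f_0=x\prod_Fu_F,\qquad f_i=x\prod_{F\not\ni i}u_F\prod_{p=1}^{t_i}y_{ip},\qquad f_{(i,p)}=y_{ip}z_{ip},$$
where $i\in[s]$ and $(i,p)\in W$. The generators are indexed by $B\cup W$ with $B=\{0,1,\ldots,s\}$, and we order them so that $0$ comes first. A set $\sigma\subseteq[s]$ is a nonface exactly when it lies in no facet. Hence
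\begin{equation}
\label{eq:nonface}
f_0\text{ divides }f_\sigma\quad\Longleftrightarrow\quad\sigma\notin\Delta.
\end{equation}
In particular $f_0$ divides none of $f_1,\ldots,f_s$. Inspecting the variables $x$, $y_{ip}$ and $z_{ip}$ shows that there are no other divisibilities among the generators. So $I(\Delta,t)$ has
$$n=1+\sum_{i=1}^s(t_i+1)$$
minimal generators. Its GCD graph is the complete graph on $B$ with a pendant vertex $(i,p)$ attached to $i$ for each $(i,p)\in W$, and is therefore connected. Complete graphs with pendant vertices are also the extremal examples for the square root bounds on independent domination and vertex covers in \cite{Fa,HH}.

\begin{Proposition}
\label{prop:construction}
For $F\subseteq[s]$ let $W_F=\{(i,p)\in W\mid i\in F\}$. The support variety of $I(\Delta,t)$ is
$$V_R=\bigcup_{F\text{ facet of }\Delta}\Aff^{B\cup W_F}.$$
\end{Proposition}

\begin{proof}
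Let $F$ be a facet. If $F=\{i\}$, then $B\cup W_F=N[i]$ is admissible by Lemma~\ref{lem:admissible}(i). Suppose that $|F|\geq2$ and let $a\in\Aff^{B\cup W_F}$. The variables $y_{i1}$ show that $\partial e_F=0$, and no generator indexed by $B\cup W_F$ is coprime to $f_F$. Thus $\partial_ae_F=0$. By \eqref{eq:nonface} and the form of the generators, only those indexed by $F$ divide $f_F$, so $e_F$ occurs in no $\partial e_L$. It occurs in no product $e_ie_L$ either, because all generators indexed by $F$ are divisible by $x$. Hence $e_F$ is not a boundary, and $a\in V_R$.

For the reverse inclusion let $a$ lie outside the union. This means that
$$\sigma=\{\,i\in[s]\mid a_{(i,p)}\neq0\text{ for some }p\,\}$$
is a nonface of $\Delta$. In particular $\sigma\neq\emptyset$. We show that $H(C,\partial_a)=0$.

Write the basis elements of $C$ as $e_{J\cup K}$ with $J\subseteq B$ and $K\subseteq W$. Let $C_J$ be the span of those with a given $J$, and let $\theta=\sum_{(i,p)\in W}a_{(i,p)}e_{(i,p)}$. The operator $\theta$ preserves each $C_J$. The elements $e_{(i,p)}$ with $i\in J$ act as zero on $C_J$, and $C_J$ is a free module over the exterior algebra on the $e_{(i,p)}$ with $i\notin J$. Multiplication by a nonzero linear form on an exterior algebra is exact. Therefore
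\begin{equation}
\label{eq:piece}
H(C_J,\theta)=0\qquad\text{if }\sigma\not\subseteq J.
\end{equation}

Because of the variables $z_{ip}$, the operator $\partial$ never removes an element of $K$. Because of the variable $x$, it never removes the only element of $J$, and the $e_i$ with $i\in B$ annihilate $C_J$ for $J\neq\emptyset$. It follows that
$$C''=\bigoplus_{J\neq\emptyset,\ \sigma\not\subseteq J}C_J\quad\subseteq\quad C'=\bigoplus_{J\neq\emptyset}C_J$$
are stable under $\partial_a$, and that $\partial_a=\partial+\theta$ on $C'$. It suffices to prove that $C/C'$, $C''$ and $C'/C''$ are exact.

The quotient $C/C'$ is $(C_\emptyset,\theta)$, which is exact by \eqref{eq:piece}. The space $C''$ has a finite $\partial_a$-stable filtration by $|J|$ whose quotients are direct sums of complexes $(C_J,\theta)$ with $\sigma\not\subseteq J$. So it is exact as well.

Finally, $C'/C''$ has the basis $e_L$ with $\sigma\subseteq L\subseteq B\cup W$. Here $\theta$ acts as zero, and the differential is given by the terms of \eqref{eq:boundary} with $j\notin\sigma$. By \eqref{eq:nonface} we have $f_{L\cup\{0\}}=f_L$ for all $L\supseteq\sigma$. Define $\eta(e_L)=e_{L\cup\{0\}}$ if $0\notin L$, and $\eta(e_L)=0$ otherwise. Then $\partial\eta+\eta\partial$ is the identity of $C'/C''$, so this complex is exact too.
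\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Take $t_1=\cdots=t_s=1$ in Proposition~\ref{prop:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities are necessary by Theorem~\ref{thm:lower}. Conversely, assume that they hold. If $n=2$, then $D=2$, and $(x^2,xy)$ is an example by Theorem~\ref{thm:lower}. Let $n\geq3$.

If $\Delta$ consists of $s$ isolated vertices, then Proposition~\ref{prop:construction} gives $\dim V_R=s+1+\max_it_i$. With $b_i=t_i+1$, it is therefore enough to find $s\geq1$ and integers $b_1,\ldots,b_s$ such that
\begin{equation}
\label{eq:sizes}
b_1=D-s,\qquad 2\leq b_i\leq D-s\ \text{ for all } i,\qquad b_1+\cdots+b_s=n-1.
\end{equation}
Since $\lfloor D/2\rfloor\lceil D/2\rceil=\lfloor D^2/4\rfloor\geq n-1$, there is a smallest $s\geq1$ with $s(D-s)\geq n-1$, and it satisfies $s\leq D/2$. If $s=1$, then $D=n$ and we take $b_1=n-1$. If $s\geq2$, then $D-s\geq2$, and the minimality of $s$ yields
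$$n-2\geq(s-1)(D-s+1)=D+s-3+(s-2)(D-s-1)\geq D+s-3.$$
Thus $(D-s)+2(s-1)\leq n-1\leq s(D-s)$, and \eqref{eq:sizes} has a solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
The first assertion in (i) follows from Theorem~\ref{thm:main}. Hence $c\leq n/2$ always holds if and only if $\lceil2\sqrt{n-1}\,\rceil\geq n/2$. For $2\leq n\leq14$ we have $2\sqrt{n-1}\geq n/2$, and for $n\geq19$ we have $2\sqrt{n-1}+1<n/2$. For $n=15,16,17,18$ the values of $\lceil2\sqrt{n-1}\,\rceil$ are $8,8,8,9$. This proves (i).

For (ii), apply Theorem~\ref{thm:complex} to the complex whose facets are the subsets of $[s]$ of size $\lfloor s/2\rfloor$. The components of $V_R$ correspond to the facets.
\end{proof}

\begin{Example}
Let $\Delta$ consist of four isolated vertices and let all $t_i$ equal $3$. With $u=u_1u_2u_3u_4$, the ideal $I(\Delta,t)$ is generated by the $17$ monomials
$$xu,\qquad x\,\frac{u}{u_i}\,y_{i1}y_{i2}y_{i3},\qquad y_{ip}z_{ip}\qquad(1\leq i\leq4,\ 1\leq p\leq3).$$
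Its support is a union of four coordinate subspaces of dimension $8$, so $c=9>17/2$. By Corollary~\ref{cor:answer} no ideal with $2\leq n\leq 16$ generators and connected GCD graph has $c>n/2$.
\end{Example}

\section{Applications}
\label{sec:applications}

We now drop the assumption that $G$ is connected. Call a generator \defn{isolated} if it is coprime to all other generators. The ring $R$ is a complete intersection exactly when all generators are isolated. In general, the dimension of $V_R$ bounds the number of generators that are not isolated.

\begin{Theorem}
\label{thm:general}
Let $I$ be a monomial ideal with $\dim V_R=D$. Then at most $D^2/4+1$ generators of $I$ are not isolated. The coordinates that belong to isolated generators vanish on $V_R$, and after deleting them $V_R$ becomes the support variety of the ideal generated by the remaining generators.
\end{Theorem}

\begin{proof}
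Suppose that $[n]$ is divided into two sets with no edge of $G$ between them. By \eqref{eq:boundary} and \eqref{eq:product}, the $\mathbb Z/2$-graded complex $(C,\partial_a)$ is then the tensor product of the complexes attached to the two sets of generators. The K\"unneth formula and Lemma~\ref{lem:points} show that $V_R$ is the product of the two support varieties. Thus $V_R$ is a product over the components of $G$. For a single generator we have $\partial_ae_\emptyset=a_1e_1$, so its support is $\{0\}$. This proves the second assertion.

Let $n_1,\ldots,n_q\geq2$ be the sizes of the other components. We may assume that $q\geq1$. Theorem~\ref{thm:lower} gives $D\geq\sum_i2\sqrt{n_i-1}$. Hence
$$\frac{D^2}{4}\ \geq\ \sum_{i=1}^q(n_i-1)+q(q-1)\ \geq\ \sum_{i=1}^qn_i-1.\qedhere$$
\end{proof}

Consequently, for monomial ideals the realization problem in a fixed dimension is a finite problem, even though the numbers of variables and generators and the degrees are unrestricted.

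\begin{Corollary}
\label{cor:finite}
Fix $D\geq0$. Up to permuting coordinates and adding coordinates that vanish identically, only finitely many varieties of dimension $D$ are support varieties of monomial ideals over $\KK$. If $D\leq3$, then each of them is a coordinate subspace.
\end{Corollary}

\begin{proof}
If all generators are isolated, then $V_R=\{0\}$. Otherwise Theorem~\ref{thm:general} lets us assume that no generator is isolated and that $n\leq D^2/4+1$. By Lemma~\ref{lem:points}, the variety $V_R$ is determined by the matrices of $\partial,e_1,\ldots,e_n$ on $C$. These have size $2^n$ and entries in $\{0,1,-1\}$, so there are finitely many possibilities. If $D\leq3$, then $2\leq n\leq D^2/4+1$ forces $D\in\{2,3\}$ and $n\leq D$. Thus $V_R=\Aff^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av}
L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

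\bibitem{AB}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{ABI}
L.~L. Avramov, R.-O. Buchweitz and S. Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007), 1--35.

\bibitem{BPS}
D. Bayer, I. Peeva and B. Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998), 31--46.

\bibitem{BGP1}
B. Briggs, E. Grifo and J. Pollitz, \emph{Bounds on cohomological support varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).

\bibitem{BGP2}
B. Briggs, E. Grifo and J. Pollitz, \emph{The embedded deformation problem for monomial ideals}, preprint, 2025.

\bibitem{Ei}
D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

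\bibitem{FFKMSW}
K. Fagerstrom, J. Faur, B. Katz, K. Mohana Sundaram, S. Stern and R. Watson, \emph{Cohomological support varieties for monomial ideals}, preprint, 2026, arXiv:2605.29103.

\bibitem{Fa}
O. Favaron, \emph{Two relations between the parameters of independence and irredundance}, Discrete Math. \textbf{70} (1988), 17--20.

\bibitem{Ge}
D. Gemeda, \emph{Multiplicative structure of finite free resolutions of ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, Brandeis University, 1976.

\bibitem{Gi}
M. Gintz, \emph{Cohomological support varieties of certain monomial ideals}, preprint, 2026, arXiv:2602.16431.

\bibitem{HH}
H.~T. H\`a and T. Hibi, \emph{MAX MIN vertex cover and the size of Betti tables}, Ann. Comb. \textbf{25} (2021), 115--132.

\bibitem{Jo}
D.~A. Jorgensen, \emph{Support sets of pairs of modules}, Pacific J. Math. \textbf{207} (2002), 393--409.

\bibitem{Po1}
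J. Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.

\bibitem{Po2}
J. Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

\bibitem{Ta}
D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
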